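\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tg}{tag}
\newcommand{\Prone}{{\rm Pr}_1}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\pf}{\par\noindent\emph{Proof}. \newline}
\newcommand{\pfof}[1]{\par\medskip\noindent\emph{Proof of Theorem \ref{#1}}. \newline}
\newcommand{\done}[1]{\par\hfill$\square_{\ref{#1}}$\par\medskip}

\title{Complete Dowker filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

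\begin{abstract}
We prove in ZFC that there are $\theta$-complete Dowker filters for every cardinal $\theta$.
If $\theta$ is regular and $\nu=2^{<\theta}$, then they exist over every cardinal $\chi\geq 2^{\nu^+}$ and over no cardinal below $\nu^{++}$.
Under GCH the two bounds meet.
We also show that if $\lambda$ is any uncountable cardinal with $2^\lambda=\lambda^+$, then $\lambda^+$ carries a Dowker filter which does not come from a smaller cardinal.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:X\rightarrow\mathcal{P}(X)$ be a set-mapping.
Two distinct points $x,y\in X$ are \emph{linked} by $f$ iff $x\in f(y)$ and $y\in f(x)$.
We say that $f$ is \emph{free on} $Y\subseteq X$ iff no two points of $Y$ are linked, and that $f$ is \emph{anti-free} iff it is not free on $X$.
A set of pairwise linked points is an \emph{$f$-clique}.
If $e$ is a function with domain $X$, then $f$ \emph{codes} $e$ iff $e(x)=e(y)$ whenever $x$ and $y$ are linked.

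Suppose now that the values of $f$ have to lie in a filter $\mathscr{F}$.
The larger $\mathscr{F}$ is, the easier it becomes to destroy links.
Dowker \cite{Dow} asked for a filter which can destroy all the links across any given partition of $X$ into two pieces, and yet cannot destroy all links at once.
We follow the terminology of Garti and Hayut \cite{GH}, who add uniformity to the definition.

\begin{definition}
\label{defdowker} Dowker filters. \newline
A filter $\mathscr{F}$ over a set $X$ is a Dowker filter iff:
\begin{enumerate}
\item [$(\aleph)$] Every member of $\mathscr{F}$ has cardinality $|X|$.
\item [$(\beth)$] Every $f:X\rightarrow\mathscr{F}$ is anti-free.
\item [$(\gimel)$] Every $e\in{}^X2$ is coded by some $f:X\rightarrow\mathscr{F}$.
\end{enumerate}
\end{definition}

Dowker showed that $\omega_1$ carries no such filter, and Rudin called attention to the problem in \cite{Rud84} and \cite{Rud88}.
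Balogh and Gruenhage \cite{BG} forced a Dowker filter over $\omega_2$.
Cummings and Morgan \cite{CM} obtained one over $\kappa^+$ by adding $\kappa^{++}$ Cohen subsets to an uncountable $\kappa=\kappa^{<\kappa}$.
Starting from a supercompact cardinal, they also forced filters with a stronger property, called super-Dowker filters; we do not use that notion here.
The paper \cite{GH} deals with the case $2^\kappa=\kappa^+$ and with successors of singular cardinals of uncountable cofinality.
It ends by asking about successors of strong limit cardinals of countable cofinality.

Our subject is the completeness of Dowker filters.
Closing a filter under infinite intersections preserves $(\gimel)$, but it adds many set-mappings and may ruin $(\beth)$.
This really happens.
By Lemma \ref{lemlower} below, a Dowker filter over $\omega_2$ is never countably complete, and it cannot be extended to a countably complete Dowker filter.
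So the following problem is not settled by constructing an ordinary Dowker filter.

\begin{question}
\label{qcomplete} Does ZFC prove that there is a countably complete Dowker filter?
More generally, how complete can a Dowker filter be, and over which cardinals?
\end{question}

We shall see that there is no bound on the completeness, and that neither forcing nor large cardinals are needed.

\begin{theorem}
\label{thmmain} Let $\theta$ be an infinite regular cardinal and let $\nu=2^{<\theta}$.
\begin{enumerate}
\item [$(a)$] Every cardinal $\chi\geq 2^{\nu^+}$ carries a $\theta$-complete Dowker filter $\mathscr{F}$.
Moreover, every $f:\chi\rightarrow\mathscr{F}$ has cliques of all sizes below $\theta$.
\item [$(b)$] No cardinal $\chi<\nu^{++}$ carries a $\theta$-complete Dowker filter.
\end{enumerate}
In particular, under GCH a cardinal $\chi$ carries a $\theta$-complete Dowker filter iff $\chi\geq\theta^{++}$.
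\end{theorem}

The case $\theta=\aleph_0$ concerns ordinary Dowker filters, and our main interest is in uncountable $\theta$.
For $\theta=\aleph_1$ the theorem places the first cardinal with a countably complete Dowker filter between $\mathfrak{c}^{++}$ and $2^{\mathfrak{c}^+}$.
Under GCH this cardinal is $\aleph_3$.
We do not know its exact value when $2^{\mathfrak{c}^+}>\mathfrak{c}^{++}$.

Part $(a)$ applies to the successor of every uncountable strong limit cardinal, so it answers the last question of \cite{GH}.
However, uniformity turns out to be a weak requirement, since a Dowker filter can be inflated to a uniform one over a larger set.
To exclude this, call a Dowker filter $\mathscr{F}$ over $X$ \emph{critical} iff for every $Y\subseteq X$ with $|Y|<|X|$ some $f:X\rightarrow\mathscr{F}$ is free on $Y$.

\begin{theorem}
\label{thmcritical} Assume that $2^\lambda=\lambda^+$, that $\theta$ is infinite and regular, and that $2^{<\theta}<\lambda=\lambda^{<\theta}$. \newline
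Then $\lambda^+$ carries a critical $\theta$-complete Dowker filter.
\end{theorem}

For $\theta=\aleph_0$ the hypothesis says only that $\lambda$ is uncountable and $2^\lambda=\lambda^+$.
Thus $\lambda$ may be singular, of any cofinality.

Here is the idea of the construction.
To code a coloring $e$, we orient the pairs of points and let the set attached to $z$ consist of the points which have the color of $z$ or to which $z$ points.
A basic set of the filter then depends on fewer than $\theta$ points and fewer than $\theta$ colorings.
The points are handled by a strong coloring of Shelah.
The colorings are too numerous for this, and they are handled by letting each point carry a guess about them.
The underlying set is built from the tree of all sequences of guesses, so every set-mapping determines a branch along which all the guesses are correct.
Guessing the restrictions of functions to small sets is an idea of Rudin \cite{Rud84}, which was developed by Balogh, see \cite{Bal}.

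We write $S^\kappa_\theta$ for the set of ordinals below $\kappa$ of cofinality $\theta$.
A filter is \emph{$\theta$-complete} iff it is closed under intersections of fewer than $\theta$ sets.
A set is \emph{null} iff its complement is in the filter, and otherwise it is \emph{positive}.
Once a regular $\theta$ is fixed, \emph{small} means of size less than $\theta$.
Recall that $\nu=2^{<\theta}$ satisfies $\theta\leq\nu=\nu^{<\theta}$.

The principle $\Prone(\kappa,\kappa,\kappa,\theta)$ asserts that there is $c:[\kappa]^2\rightarrow\kappa$ with the following property.
For every family $\mathcal{A}$ of $\kappa$ many pairwise disjoint nonempty small subsets of $\kappa$, and every $\xi<\kappa$, there are $a,b\in\mathcal{A}$ such that every element of $a$ is below every element of $b$ and $c[a\times b]=\{\xi\}$.
The following is the only deep result that we quote.

\begin{fact}
\label{factpr} Let $\theta$ be an infinite regular cardinal.
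Then $\Prone(\lambda^+,\lambda^+,\lambda^+,\theta)$ holds in each of the following cases:
\begin{enumerate}
\item [$(a)$] $\lambda$ is regular and $\theta<\lambda$.
\item [$(b)$] $\lambda$ is singular, $\theta\leq\cf(\lambda)$ and $\lambda^{\cf(\lambda)}=\lambda^+$.
\end{enumerate}
\end{fact}

For $(a)$ see Shelah \cite{ShCA}, \cite{Sh572} and Rinot \cite{Rin}.
Both cases are recorded, with references, in \cite[Section 3]{FR}.
Case $(b)$ is needed only for Theorem \ref{thmcritical}.

We begin with the lower bound, which extends Dowker's theorem on $\omega_1$.

\begin{lemma}
\label{lemlower} Assume that $\theta$ is infinite and regular, $\nu=2^{<\theta}$, and $\mathscr{F}$ is a $\theta$-complete filter over $X$ which satisfies $(\beth)$ and $(\gimel)$ of Definition \ref{defdowker}. Then:
\begin{enumerate}
\item [$(a)$] Every function on $X$ with at most $\nu$ values is coded by some $f:X\rightarrow\mathscr{F}$.
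\item [$(b)$] Every set of size at most $\nu$ is null.
\item [$(c)$] $|X|\geq\nu^{++}$.
\end{enumerate}
\end{lemma}

\pf
For $(a)$ we may assume that $e:X\rightarrow{}^{<\theta}2$.
For $r\in{}^{<\theta}2$ let $f_r:X\rightarrow\mathscr{F}$ code the characteristic function of $\{x:r\subseteq e(x)\}$.
Put
\[f(x)=\bigcap\{f_{r^\frown\langle j\rangle}(x):r\subseteq e(x),\ r\in{}^{<\theta}2,\ j<2\}.\]
This is a small intersection, so $f(x)\in\mathscr{F}$.
Suppose that $e(x)\neq e(y)$, and let $r$ be their longest common initial segment.
For some $j$, exactly one of $e(x),e(y)$ extends $r^\frown\langle j\rangle$.
Then $f_{r^\frown\langle j\rangle}$ does not link $x$ and $y$, and hence neither does $f$.

For $(b)$, assume that $Y$ is positive and $|Y|\leq\nu$.
Let $g:X\rightarrow\mathscr{F}$ code the characteristic function of $Y$.
For $x\notin Y$ choose $y_x\in g(x)\cap Y$, and notice that $x\notin g(y_x)$.
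Let $e(x)=(0,x)$ for $x\in Y$ and $e(x)=(1,y_x)$ for $x\notin Y$.
By $(a)$ some $f:X\rightarrow\mathscr{F}$ codes $e$, and by shrinking its values we may assume that $f(x)\subseteq g(y_x)$ for $x\notin Y$.
By $(\beth)$ there are linked points $x\neq x'$.
Since $e(x)=e(x')$, both lie outside $Y$ and $y_x=y_{x'}$.
So $x'\in f(x)\subseteq g(y_{x'})$, a contradiction.

Finally, if $|X|\leq\nu^+$ then well-order $X$ in type at most $\nu^+$.
By $(b)$, the mapping $f(x)=\{y:y\geq x\}$ takes its values in $\mathscr{F}$.
It is free on $X$, contrary to $(\beth)$.
\done{lemlower}

The construction occupies Section 2.
In Section 3 we derive Theorems \ref{thmmain} and \ref{thmcritical} from it.

\section{Dowker filters and strong colorings}

Both theorems rest on the following one.

\begin{theorem}
\label{thmconstruction} Assume that:
\begin{enumerate}
\item [$(a)$] $\theta$ is infinite and regular.
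\item [$(b)$] $2^{<\theta}<\lambda=\lambda^{<\theta}$.
\item [$(c)$] $\Prone(\lambda^+,\lambda^+,\lambda^+,\theta)$ holds.
\end{enumerate}
Then there is a $\theta$-complete Dowker filter $\mathscr{F}$ over a set $X$ of size $2^\lambda$ such that:
\begin{enumerate}
\item [$(\alpha)$] Every $f:X\rightarrow\mathscr{F}$ has cliques of all sizes below $\theta$.
\item [$(\beta)$] For every $Y\in[X]^{\leq\lambda}$ some $f:X\rightarrow\mathscr{F}$ is free on $Y$.
\end{enumerate}
\end{theorem}

Fix $\theta$ and $\lambda$ as above, and let $\nu=2^{<\theta}$ and $\kappa=\lambda^+$.
We shall often use the fact that a set of size $\lambda$ has only $\lambda$ small subsets.

For $\beta<\kappa$, a \emph{guess at} $\beta$ is a function which assigns to every $(\alpha,\sigma)\in\beta\times\lambda$ a sequence, of length less than $\theta$, of functions from $\beta\times\lambda$ into $\lambda$.
Let $\Gamma_\beta$ be the set of guesses at $\beta$, so $|\Gamma_\beta|=2^\lambda$ for $\beta>0$.
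Our underlying set is
\[X=\Bigl\{(s,\sigma):s\in\prod_{\alpha\leq\beta}\Gamma_\alpha\text{ for some }\beta<\kappa,\text{ and }\sigma<\lambda\Bigr\}.\]
If $x=(s,\sigma)$ and $s$ has domain $\beta+1$, then $\hgt(x)=\beta$ is the \emph{height} of $x$ and $\tg(x)=\sigma$ is its \emph{tag}.
For every $\beta>0$ and $\sigma<\lambda$ there are exactly $2^\lambda$ points of height $\beta$ and tag $\sigma$.
In particular $|X|=2^\lambda$.

Let $L=\{*\}\cup[\theta]^{<\theta}$, where $*$ is a new symbol, and notice that $|L|=\nu$.
We attach labels from $L$ to pairs of points.
The default label is $*$, but any small pattern of labels can be realized.
The proof uses Shelah's device of separating the members of a block by restrictions of binary names, as in the passage from ${\rm Pr}_1$ to ${\rm Pr}_0$ in \cite{ShCA}.

\begin{lemma}
\label{lemlabels} The labeling lemma. \newline
There are small sets $u(\alpha,\beta)\subseteq\lambda$ for $\alpha<\beta<\kappa$, and labels $C(w,z)\in L$ for $w,z\in X$ with $\hgt(w)<\hgt(z)$, such that:
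\begin{enumerate}
\item [$(a)$] If $\tg(z)\notin u(\hgt(w),\hgt(z))$ then $C(w,z)=*$.
\item [$(b)$] Suppose that $S\subseteq\kappa$ is unbounded, $0<\zeta<\theta$ and $M:\zeta\times\zeta\rightarrow L$.
Suppose that for every $\alpha\in S$ we are given a one-to-one sequence $(p_{\alpha,i}:i<\zeta)$ of points of height at least $\alpha$.
Then there are $\alpha<\beta$ in $S$ such that for all $i,j<\zeta$,
\[\hgt(p_{\alpha,i})<\beta\quad\text{and}\quad C(p_{\alpha,i},p_{\beta,j})=M(i,j).\]
\end{enumerate}
\end{lemma}

\pf
Fix a one-to-one map $r:X\rightarrow{}^\lambda2$.
Let $Q$ be the set of triples $(u,v,m)$ in which $u,v$ are small subsets of $\lambda$ and $m$ is a small partial function from ${}^v2\times{}^v2$ into $L$.
Then $|Q|=\lambda$, so $\Prone(\kappa,\kappa,\kappa,\theta)$ gives a coloring $c:[\kappa]^2\rightarrow Q$ which realizes every member of $Q$ in the manner described there.

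If $c(\alpha,\beta)=(u,v,m)$ then let $u(\alpha,\beta)=u$.
For $w$ of height $\alpha$ and $z$ of height $\beta$ let
\[C(w,z)=m\bigl(r(w)\rest v,\ r(z)\rest v\bigr),\]
provided that $\tg(z)\in u$ and the right-hand side is defined.
Otherwise let $C(w,z)=*$.
Clause $(a)$ is immediate.

For $(b)$, choose for every $\alpha\in S$ a small $v_\alpha\subseteq\lambda$ such that the functions $r(p_{\alpha,i})\rest v_\alpha$, for $i<\zeta$, are pairwise distinct.
Shrink $S$ to an unbounded set on which $v=v_\alpha$, the functions $r_i=r(p_{\alpha,i})\rest v$ and the set $u=\{\tg(p_{\alpha,i}):i<\zeta\}$ do not depend on $\alpha$.
This is possible since there are only $\lambda$ options.
Shrink it again so that $a_\alpha=\{\hgt(p_{\alpha,i}):i<\zeta\}\subseteq\beta$ whenever $\alpha<\beta$ are in $S$.
Define $m(r_i,r_j)=M(i,j)$.
The sets $a_\alpha$ are pairwise disjoint, so there are $\alpha<\beta$ in $S$ for which $c$ has the constant value $(u,v,m)$ on $a_\alpha\times a_\beta$.
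This pair is as required.
\done{lemlabels}

\pfof{thmconstruction}
Call $e:X\rightarrow\lambda$ \emph{admissible} iff $e(x)<2$ for all but at most $\lambda$ many $x$.
If $z=(s,\tau)$ has height $\beta$, then the \emph{trace} of $e$ at $z$ is the function $e^z:\beta\times\lambda\rightarrow\lambda$ given by
\[e^z(\gamma,\rho)=e\bigl(s\rest(\gamma+1),\rho\bigr).\]

For every admissible $e$ we orient the pairs of points of different heights.
Let $w$ have height $\alpha$ and tag $\sigma$, and let $z=(s,\tau)$ have height $\beta>\alpha$.
We put $w\to_e z$ iff one of the following holds:
\begin{itemize}
\item $C(w,z)=*$.
\item $C(w,z)=J\in[\theta]^{<\theta}$, and for some $i\in J$ the $i$th term of the sequence $s(\beta)(\alpha,\sigma)$ exists and equals $e^z$.
\end{itemize}
Otherwise we put $z\to_e w$.
So the label $*$ makes the arrow point up for every $e$, and the label $\varnothing$ makes it point down for every $e$.
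There are no arrows between points of the same height.

For admissible $e$ and $z\in X$ define
\[A_{e,z}=\{x\in X:e(x)=e(z)\text{ or }z\to_e x\}.\]
Let $\mathscr{F}$ consist of the subsets of $X$ which contain the intersection of a small family of these sets.
As $\theta$ is regular, $\mathscr{F}$ is closed under small intersections.

Given a small set $Z\subseteq X$, choose $\beta>0$ above the heights of its members and choose $\tau<\lambda$ outside $\bigcup_{z\in Z}u(\hgt(z),\beta)$.
By Lemma \ref{lemlabels}$(a)$, every point of height $\beta$ and tag $\tau$ belongs to $A_{e,z}$ for all $z\in Z$ and all $e$.
Hence every member of $\mathscr{F}$ has size $2^\lambda$, and $\mathscr{F}$ is a uniform $\theta$-complete filter.

No pair carries arrows in both directions, so the mapping $z\mapsto A_{e,z}$ codes $e$.
This gives \ref{defdowker}$(\gimel)$.
It also gives $(\beta)$, since for $Y\in[X]^{\leq\lambda}$ there is an admissible function which is one-to-one on $Y$.

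It remains to prove $(\alpha)$, which includes \ref{defdowker}$(\beth)$.
Fix $f:X\rightarrow\mathscr{F}$ and a cardinal $\mu$ with $2\leq\mu<\theta$.
For every $x\in X$ choose admissible functions $(e_{x,i}:i<n_x)$, where $n_x<\theta$, and a small set $Z_x\subseteq X$ such that
\begin{equation}\label{eqbase}
x\in Z_x\quad\text{and}\quad\bigcap\{A_{e_{x,i},z}:i<n_x,\ z\in Z_x\}\subseteq f(x).
\end{equation}

\medskip\noindent\emph{Step 1}: The branch of correct guesses.

We define $b(\beta)\in\Gamma_\beta$ by recursion on $\beta<\kappa$, and we let $x_{\beta,\sigma}=(b\rest(\beta+1),\sigma)$.
At stage $\beta$ the points $x_{\alpha,\sigma}$ with $\alpha<\beta$ are already known.
For such a point $x=x_{\alpha,\sigma}$, let $b(\beta)(\alpha,\sigma)$ be the sequence of length $n_x$ whose $i$th term is the function
\[(\gamma,\rho)\mapsto e_{x,i}(x_{\gamma,\rho})\qquad(\gamma<\beta,\ \rho<\lambda).\]

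When the recursion is over, define for $x=x_{\alpha,\sigma}$ and $i<n_x$ the function $h_{x,i}:\kappa\times\lambda\rightarrow\lambda$ by $h_{x,i}(\gamma,\rho)=e_{x,i}(x_{\gamma,\rho})$.
We abbreviate $h\rest(\beta\times\lambda)$ to $h\rest\beta$.
The trace of $e_{x,i}$ at any point $x_{\beta,\tau}$ is $h_{x,i}\rest\beta$.
If $\alpha<\beta$, then the $i$th term of $b(\beta)(\alpha,\sigma)$ is $h_{x,i}\rest\beta$ as well.
Therefore, whenever $x=x_{\alpha,\sigma}$, $y=x_{\beta,\tau}$, $\alpha<\beta$ and $C(x,y)=J\subseteq n_x$, every admissible $e$ satisfies
\begin{equation}\label{eqarrow}
x\to_e y\quad\Longleftrightarrow\quad e^y=h_{x,i}\rest\beta\ \text{ for some }i\in J.
\end{equation}

Let $O_\beta$ be the set of all $h_{x,i}$ where $x=x_{\alpha,\sigma}$ for some $\alpha<\beta$ and $\sigma<\lambda$.
These sets have size at most $\lambda$, and they form a continuous increasing chain.
Each $h_{x,i}$ takes a value outside $\{0,1\}$ at most $\lambda$ times.
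Hence there is a club $D\subseteq\kappa$ of limit ordinals such that for every $\beta\in D$:
\begin{enumerate}
\item [$(D1)$] If $h\neq h'$ are in $O_\beta$ then $h\rest\beta\neq h'\rest\beta$.
\item [$(D2)$] If $h\in O_\beta$ and $\sigma<\lambda$ then $h(\beta,\sigma)<2$.
\end{enumerate}

\medskip\noindent\emph{Step 2}: The choice of tags.

Fix $\beta\in D\cap S^\kappa_\theta$.
For $\sigma<\lambda$ and $x=x_{\beta,\sigma}$ define
\begin{align*}
R_{\beta,\sigma}&=\{h\in O_\beta:h\rest\beta=h_{x,i}\rest\beta\text{ for some }i<n_x\},\\
H_{\beta,\sigma}&=\{\hgt(z):z\in Z_x\}\cap\beta,\\
U_{\beta,\sigma}&=\{\tg(z):z\in Z_x\}\cup\bigcup\{u(\gamma,\beta):\gamma\in H_{\beta,\sigma}\}.
\end{align*}
All three sets are small, the first one by $(D1)$.
Notice that $\sigma\in U_{\beta,\sigma}$, since $x\in Z_x$.

We have $\nu^{<\theta}=\nu$ and $\nu^+\leq\lambda$.
By the $\Delta$-system lemma there is $W\in[\lambda]^{\nu^+}$ such that $(R_{\beta,\sigma}:\sigma\in W)$ and $(U_{\beta,\sigma}:\sigma\in W)$ are $\Delta$-systems, with roots $R$ and $U$ respectively.
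We may assume that $W\cap U=\varnothing$.
By $(D2)$ there are at most $\nu$ options for $(h(\beta,\sigma):h\in R)$, so we may also assume that this function is the same for all $\sigma\in W$.
Choose distinct $\sigma_k\in W$ for $k<\mu$.
Then for all $k\neq l$:
\begin{enumerate}
\item [$(i)$] $\sigma_l\notin U_{\beta,\sigma_k}$.
\item [$(ii)$] $h(\beta,\sigma_k)=h(\beta,\sigma_l)$ for every $h\in R_{\beta,\sigma_k}\cap R_{\beta,\sigma_l}$.
\end{enumerate}
For $(i)$, observe that $\sigma_l\in U_{\beta,\sigma_l}\setminus U$.

Let $y_{\beta,k}=x_{\beta,\sigma_k}$.
List without repetitions all the points of height at least $\beta$ in $\bigcup_{k<\mu}Z_{y_{\beta,k}}$ as $(p_{\beta,j}:j<\zeta)$, in such a way that $\zeta<\theta$ and $p_{\beta,k}=y_{\beta,k}$ for $k<\mu$.
By $(i)$, the point $y_{\beta,l}$ is not in $Z_{y_{\beta,k}}$ when $l\neq k$.
Consequently:
\begin{enumerate}
\item [$(iii)$] If $z\in Z_{y_{\beta,k}}$, $\hgt(z)\geq\beta$ and $z\neq y_{\beta,k}$, then $z=p_{\beta,j}$ for some $j\geq\mu$.
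\end{enumerate}

\medskip\noindent\emph{Step 3}: Pressing down.

So far the tags $\sigma_k$ and the ordinal $\zeta$ depend on $\beta$.
Since $\cf(\beta)=\theta$, there is $\varepsilon<\beta$ such that $R_{\beta,\sigma_k}\subseteq O_\varepsilon$ and $H_{\beta,\sigma_k}\subseteq\varepsilon$ for all $k<\mu$.
By Fodor's lemma, one $\varepsilon$ works for stationarily many $\beta$.
Once it is fixed there are at most $\lambda$ options for the following data, so there is a stationary $S\subseteq D\cap S^\kappa_\theta$ on which they do not depend on $\beta$:
\begin{itemize}
\item The ordinal $\zeta$ and the tags $\sigma_k$, for $k<\mu$.
\item The sets $R_k=R_{\beta,\sigma_k}$ and $H_k=H_{\beta,\sigma_k}$, for $k<\mu$.
\item The values $h(\beta,\sigma_k)$, for $k<\mu$ and $h\in R_k$.
\item The sets $J_{k,l}=\{i<n_{y_{\beta,k}}:h_{y_{\beta,k},i}\notin R_l\}$, for $k,l<\mu$.
\end{itemize}
Define $M:\zeta\times\zeta\rightarrow L$ by
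\[M(i,j)=\begin{cases}J_{i,j}&\text{if }i,j<\mu,\\ \varnothing&\text{if }i<\mu\leq j,\\ *&\text{if }\mu\leq i.\end{cases}\]
Call a pair $\alpha<\beta$ from $S$ \emph{good} iff $\hgt(p_{\alpha,i})<\beta$ and $C(p_{\alpha,i},p_{\beta,j})=M(i,j)$ for all $i,j<\zeta$.
By Lemma \ref{lemlabels}$(b)$, every unbounded subset of $S$ contains a good pair.

\medskip\noindent\emph{Step 4}: Good pairs give links.

Let $\alpha<\beta$ be good, let $k\neq l$ be below $\mu$, and put $x=y_{\alpha,k}$ and $y=y_{\beta,l}$.
Notice that $C(x,y)=J_{k,l}$.
We shall use \eqref{eqbase} to show that $x$ and $y$ are linked by $f$.

To see that $y\in f(x)$, fix $z\in Z_x$ and $e=e_{x,i}$.
We must show that $y\in A_{e,z}$.

\emph{Case 1}: $\hgt(z)<\alpha$.
Then $\hgt(z)\in H_k=H_{\beta,\sigma_k}$.
By $(i)$ at $\beta$, the tag $\sigma_l$ of $y$ is not in $u(\hgt(z),\beta)$.
Hence $C(z,y)=*$ and $z\to_e y$.

\emph{Case 2}: $\hgt(z)\geq\alpha$ and $z\neq x$.
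By $(iii)$ we have $z=p_{\alpha,j}$ for some $j\geq\mu$.
So $\hgt(z)<\beta$ and $C(z,y)=M(j,l)=*$, and again $z\to_e y$.

\emph{Case 3}: $z=x$.
Let $h=h_{x,i}$, so $e^y=h\rest\beta$.
If $i\in J_{k,l}$ then $x\to_e y$ by \eqref{eqarrow}.
Otherwise $h\in R_l=R_{\alpha,\sigma_l}\subseteq O_\alpha$.
As $h=h_{x,i}$ lies in $O_\alpha$, it belongs to $R_{\alpha,\sigma_k}$ by the definition of this set.
Now $(ii)$ at $\alpha$ and the choice of $S$ give
\[e(x)=h(\alpha,\sigma_k)=h(\alpha,\sigma_l)=h(\beta,\sigma_l)=e(y).\]
Either way, $y\in A_{e,x}$.

To see that $x\in f(y)$, fix $z\in Z_y$ and $e=e_{y,i'}$.
We show that $z\to_e x$.

\emph{Case 1}: $\hgt(z)<\beta$.
Then $\hgt(z)\in H_l=H_{\alpha,\sigma_l}\subseteq\alpha$.
By $(i)$ at $\alpha$, the tag $\sigma_k$ of $x$ is not in $u(\hgt(z),\alpha)$.
Hence $C(z,x)=*$ and $z\to_e x$.

\emph{Case 2}: $\hgt(z)\geq\beta$ and $z\neq y$.
By $(iii)$ we have $z=p_{\beta,j}$ for some $j\geq\mu$.
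So $C(x,z)=M(k,j)=\varnothing$ and $z\to_e x$.

\emph{Case 3}: $z=y$.
Suppose that $x\to_e y$.
By \eqref{eqarrow} there is $i\in J_{k,l}$ with $h_{x,i}\rest\beta=e^y=h_{y,i'}\rest\beta$.
Since $h_{x,i}\in O_\beta$, this means that $h_{x,i}\in R_{\beta,\sigma_l}=R_l$.
But $i\in J_{k,l}$ says that $h_{x,i}\notin R_l$.
Hence $y\to_e x$.

\medskip\noindent\emph{Step 5}: The clique.

We claim that $S$ has a subset of size $\mu$ all of whose pairs are good.
This is the usual argument of Erd\H{o}s, Dushnik and Miller.
For $\beta\in S$ let $K_\beta\subseteq S\cap\beta$ be maximal such that all the pairs from $K_\beta\cup\{\beta\}$ are good.
If the claim fails then every $K_\beta$ is small, and therefore bounded in $\beta$.
By Fodor's lemma and $\lambda^{<\theta}=\lambda$, the set $K_\beta$ has a constant value $K$ on a stationary $S'\subseteq S$.
Choose a good pair $\alpha<\beta$ from $S'$.
Then $\alpha\notin K$, and $K\cup\{\alpha\}$ contradicts the maximality of $K_\beta$.

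Let $\{\alpha_k:k<\mu\}$ enumerate such a subset without repetitions.
By Step 4, the set $\{y_{\alpha_k,k}:k<\mu\}$ is an $f$-clique of size $\mu$.
\done{thmconstruction}

The set $A_{e,z}$ depends on the behavior of $e$ above $z$, through the traces of $e$ at higher points.
Some dependence of this kind cannot be avoided.

\begin{remark}
\label{remlocal} Let $\mathscr{F}$ be a filter over a cardinal $\chi$.
For $\beta<\chi$ let $d_\beta$ be the characteristic function of $\{\beta\}$, and let $\bar0$ be the zero function.
Suppose that each of these functions $e$ is coded by some $f_e:\chi\rightarrow\mathscr{F}$, and that $f_e(\alpha)$ depends only on $e\rest(\alpha+1)$.
Put $f(\beta)=f_{\bar0}(\beta)\cap f_{d_\beta}(\beta)$.
If $\alpha<\beta$ then $f(\alpha)\subseteq f_{\bar0}(\alpha)=f_{d_\beta}(\alpha)$, and $f_{d_\beta}$ does not link $\alpha$ and $\beta$.
So $f$ is free, and $\mathscr{F}$ is not a Dowker filter.

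The coding maps in the arXiv version of \cite{GH} appear to be of this form on ground model functions, so the proofs given there seem to need a correction.
We have not relied on them.
The consistency results stated there follow from Theorems \ref{thmmain} and \ref{thmcritical}.
\end{remark}

\section{Dowker filters over a prescribed cardinal}

We first show how to move a Dowker filter to a larger set without losing uniformity or completeness.

\begin{lemma}
\label{leminflate} The inflation lemma. \newline
Let $\theta$ be regular, let $\mathscr{F}$ be a $\theta$-complete Dowker filter over $X$, and let $\chi\geq|X|^{<\theta}$.
Then there is a $\theta$-complete Dowker filter $\mathscr{F}'$ over a set $X'$ of size $\chi$.
If every mapping into $\mathscr{F}$ has a clique of size $\mu$, then so does every mapping into $\mathscr{F}'$.
\end{lemma}

\pf
Let $W=[X]^{<\theta}\times\chi$, which we regard as disjoint from $X$, and let $X'=X\cup W$.
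For a small set $a\subseteq X$ let $W_a=\{(a',\xi)\in W:a\subsetneq a'\}$.
Define
\[\mathscr{F}'=\{A\subseteq X':A\cap X\in\mathscr{F}\text{ and }W_a\subseteq A\text{ for some small }a\subseteq X\}.\]
This is a $\theta$-complete filter.
By Lemma \ref{lemlower} we have $|X|>\theta$, so every $W_a$ has size $\chi$ and $\mathscr{F}'$ is uniform.

If $f':X'\rightarrow\mathscr{F}'$, then $x\mapsto f'(x)\cap X$ maps $X$ into $\mathscr{F}$, and its cliques are cliques of $f'$.
This proves \ref{defdowker}$(\beth)$ and the last assertion.

Given $e\in{}^{X'}2$, let $f:X\rightarrow\mathscr{F}$ code $e\rest X$.
For $x\in X$ and $(a,\xi)\in W$ put
\[f'(x)=f(x)\cup W_{\{x\}},\qquad f'(a,\xi)=(X\setminus a)\cup W_a.\]
These sets are in $\mathscr{F}'$, since small sets are null by Lemma \ref{lemlower}$(b)$.
A link between $(a,\xi)$ and $(a',\xi')$ would give $a\subsetneq a'\subsetneq a$.
A link between $x\in X$ and $(a,\xi)$ would give both $x\in a$ and $x\notin a$.
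So the only links of $f'$ are those of $f$, and $f'$ codes $e$.
\done{leminflate}

\pfof{thmmain}
Let $\lambda=\nu^+$.
Then $\lambda$ is regular, $\theta\leq\nu<\lambda$, and $\lambda^{<\theta}=\lambda$ because $\nu^{<\theta}=\nu$.
By Fact \ref{factpr}$(a)$, Theorem \ref{thmconstruction} applies and gives the required filter over a set of size $2^\lambda$.
Since $(2^\lambda)^{<\theta}=2^\lambda$, part $(a)$ follows from Lemma \ref{leminflate}.
Part $(b)$ is Lemma \ref{lemlower}$(c)$.
Under GCH we have $\nu=\theta$ and $2^{\nu^+}=\theta^{++}$.
\done{thmmain}

\pfof{thmcritical}
Since $\lambda^{<\theta}=\lambda$, we have $\theta\leq\cf(\lambda)$, and also $\theta\leq2^{<\theta}<\lambda$.
If $\lambda$ is singular then $\lambda<\lambda^{\cf(\lambda)}\leq2^\lambda=\lambda^+$.
So one of the two cases of Fact \ref{factpr} holds.
Theorem \ref{thmconstruction} gives a $\theta$-complete Dowker filter over a set of size $2^\lambda=\lambda^+$, and its clause $(\beta)$ says that this filter is critical.
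\done{thmcritical}

For successors of singular cardinals we obtain the following, with no restriction on the cofinality.

\begin{corollary}
\label{corsingular} Let $\mu$ be a strong limit singular cardinal.
\begin{enumerate}
\item [$(a)$] For every $\theta<\mu$, both $\mu$ and $\mu^+$ carry $\theta$-complete Dowker filters.
\item [$(b)$] If $2^\mu=\mu^+$, then $\mu^+$ carries a critical $\cf(\mu)$-complete Dowker filter.
\end{enumerate}
\end{corollary}

\pf
For $(a)$ we may assume that $\theta$ is regular.
Then $2^{(2^{<\theta})^+}<\mu$, and Theorem \ref{thmmain} applies.
For $(b)$ let $\theta=\cf(\mu)$.
Then $2^{<\theta}<\mu=\mu^{<\theta}$, and Theorem \ref{thmcritical} applies.
\done{corsingular}

The filter of Theorem \ref{thmconstruction} always has a positive set of size $\lambda$, as we show next.
Taking $\lambda=\nu^+$, we see that the bound in Lemma \ref{lemlower}$(b)$ is optimal in ZFC.

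\begin{claim}
\label{clmpositive} The filter of Theorem \ref{thmconstruction} has a positive set of size $\lambda$.
\end{claim}

\pf
Fix any $b\in\prod_{\beta<\kappa}\Gamma_\beta$.
Let $x_{\alpha,\sigma}=(b\rest(\alpha+1),\sigma)$ and $B_\beta=\{x_{\alpha,\sigma}:\alpha<\beta,\ \sigma<\lambda\}$.
Assume that every $B_\beta$ is null.
Choose a small $Z_\beta\subseteq X$ such that $B_\beta$ is disjoint from an intersection of sets $A_{e,z}$ with $z\in Z_\beta$.
On a stationary $S\subseteq S^\kappa_\theta$, the set $H=\{\hgt(z):z\in Z_\beta\}\cap\beta$ is constant.
For $\beta\in S$ choose $\sigma_\beta\notin\bigcup_{\gamma\in H}u(\gamma,\beta)$, and list without repetitions the point $x_{\beta,\sigma_\beta}$ together with the points of $Z_\beta$ of height at least $\beta$.
We may assume that all these lists have the same length.

Apply Lemma \ref{lemlabels}$(b)$ with the constant function $M=\varnothing$ to obtain $\alpha<\beta$ in $S$, and let $x=x_{\alpha,\sigma_\alpha}\in B_\beta$.
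If $z\in Z_\beta$ has height at least $\beta$ then $C(x,z)=\varnothing$.
If $z\in Z_\beta$ has height below $\beta$ then $\hgt(z)\in H\subseteq\alpha$ and $C(z,x)=*$.
In both cases $z\to_e x$ for every $e$, contrary to the choice of $Z_\beta$.
\done{clmpositive}

The gap between $\nu^{++}$ and $2^{\nu^+}$ in Theorem \ref{thmmain} comes only from the number of guesses at each height.
We do not know whether fewer guesses suffice.

\begin{question}
\label{qexact} Does ZFC prove that there is a countably complete Dowker filter over $\mathfrak{c}^{++}$?
\end{question}

\begin{question}
\label{qsingular} Does ZFC prove that the successor of every singular cardinal carries a critical Dowker filter?
\end{question}

\end{document}
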